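# AGNOSTIC SEQUENTIAL RATIONALITY IN INFINITE GAMES

Claude

*Autonomous unpublished manuscript*

Milchtaich (2026) proved that, in finite games with perfect recall, the *agnostic sequential equilibria* (ASEs) are the strategy profiles that remain sequentially rational whichever fully consistent belief system is used. This paper proves the equivalence for games with standard Borel spaces of actions and information sets, arbitrary chance moves and a possibly infinite horizon. No continuity is assumed, and perfect recall is weakened. If chance and the strategy profile are discrete, the original notion of a minimal set of actions can be kept. In general, it has to be replaced by that of a minimal set of deviating agents. Full consistency is taken to require that beliefs converge in total variation both before and after a player's move. An example shows that the equivalence is false without convergence after the move, although this requirement is superfluous if information is absolutely continuous. A companion result covers finitely additive beliefs.

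## 1 Introduction

A player who finds himself off the equilibrium path has to form a view about what went wrong. Sequential equilibrium (Kreps and Wilson 1982) supplies one such view, derived from one sequence of trembles. Agnostic sequential equilibrium (Milchtaich 2026) asks that the player's action be optimal under every parsimonious explanation, that is, every minimal set of actions whose choice would have led to his information set. Although this definition does not mention trembles, Theorem 2 of that paper shows it to be equivalent to sequential rationality under *all* the belief systems that trembles can generate.

That theorem is confined to finite game trees, whereas much of the appeal of a definition without trembles lies in games with a continuum of prices, messages or types. The purpose of this paper is to remove the finiteness assumption. The first obstacle is that, as Milchtaich notes, minimal sets of actions need not exist.

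**Example 1** Chance draws player 1's type uniformly from $[0,1]$. Player 1, whose payoff is constant, then chooses $In$ or $Out$. After $In$, player 2, who does not know the type, chooses between $l$, which gives him 1, and $r$, which gives him 0. Suppose that all types choose $Out$ and player 2 chooses $r$. A set of actions that leads to player 2's information set with positive probability still does so after one type's action is removed from it. No such set is minimal, and so the original definition raises no objection to the strictly dominated action $r$.

Section 2 overcomes this difficulty by minimizing the set of deviating *agents*. In Example 1, a parsimonious explanation is then that some positive-measure set of types chose $In$. The section also extends full consistency to infinite games and proves the central fact, Lemma 2: every fully consistent belief is a countable convex combination of beliefs that come from parsimonious explanations. In a finite game, this is shown by comparing the tremble probabilities of individual actions. Here individual actions may have probability zero, and the tremble rates of a continuum of types may be incomparable. The proof shows that convergence of beliefs sorts almost all moves into countably many classes, each with a single rate.

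Section 3 presents the main result, Theorem 2, which is the equivalence in its general form. It contains the finite theorem as a special case.

Section 4 examines how much convergence is needed. The natural conjecture is that it suffices for the beliefs that players hold *when they move* to converge. The conjecture is false, even in a game where four players make one binary choice each (Example 2). It is true if information is absolutely continuous (Theorem 3). In particular, the original theorem holds for countable trees with both of its definitions unchanged. Beliefs that are only finitely additive call for a quantitative form of parsimony, which is identified in Theorem 4.

There is no agreed definition of sequential equilibrium for infinite games. Myerson and Reny (2020) use nets of perturbations and finitely additive limits. Greinecker et al. (2026) obtain a countably additive solution, and its existence, in games whose signals have densities. Watson (2025) restricts beliefs without using trembles. These papers concern the support of a strategy profile by *some* beliefs or trembles. The definition used here is different from theirs, but borrows from Myerson and Reny the ideas of attaching beliefs to observable events and of testing consistency on finitely many events at a time. No claim of equilibrium existence is made, as ASEs may fail to exist already in finite games.

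Throughout, a *game* has the following form. Actions belong to a standard Borel space $A$. The nodes form a Borel set of finite sequences of actions that is closed under taking initial segments. A Borel map assigns to each nonterminal node its information set, which is a point $s$ in a standard Borel space $S$. Action $a$ is available there if the *move* $r=(s,a)$ lies in a given Borel subset of $S\times A$, which contains the graph of a Borel function. The notation $r\prec h$ means that move $r$ is made on the way to node $h$. There are at most countably many players, and each player $i$ has a bounded Borel payoff function $u_i$ on the finite and infinite plays.

The space $S$ is partitioned into countably many Borel sets, called *agents*, each belonging to a player or to chance. The only assumption about information is that *no agent moves twice in the same play*. The game has *perfect recall* if each player's list of earlier moves is a Borel function of his information set, and in this case his $l$th agent is taken to be the one making his $l$th move. The assumption also holds, without perfect recall, whenever there are countably many information sets and no play visits one of them twice.

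A *strategy* of an agent is a Borel kernel that gives a distribution over the available actions at each of its information sets. A *strategy profile* $y$ specifies a strategy for every agent, those of chance being fixed. It induces a measure $\mathbb P_y$ on the nodes, the sum over $t$ of the distributions of the node reached after $t$ moves. For a set $V$ that no play visits twice, $\mathbb P_y(V)$ is the probability of visiting it. If this is positive, $y$ *reaches* $V$.

Three standard facts are used. First, the Lebesgue decomposition of one kernel with respect to another can be chosen with a singular set and a density that are jointly Borel in $(s,a)$ (Kallenberg 2017, Chapter 1). If $y(da\mid s)=f(s,a)\,w(da\mid s)$ for all $s$, then induction on the length of $h$ gives

$$\frac{d\mathbb P_y}{d\mathbb P_w}(h)=\prod_{r\prec h}f(r). \tag{1}$$

Second, every strategy is a mixture of pure ones: it is the distribution of a jointly Borel function of $s$ and a uniform random number (Kallenberg 2002, Lemma 3.22). Third, because no agent moves twice, a mixture of strategies may be implemented by letting the agents draw their strategies independently before play begins. This does not change $\mathbb P_y$.

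## 2 Consistent Beliefs

A single information set may have probability zero under every strategy profile, and so beliefs are attached to collections of them. An *information event* is the set of all nodes whose information sets lie in a given Borel subset of one agent of a player. An *action event* is the set of all nodes whose last move lies in a given Borel set of moves of one such agent. These are the things an agent can know just before and just after moving. An event is *reachable* if some profile reaches it.

A *belief* at an event $U$ is a countably additive Borel probability measure on $U$. A *belief system* $\mu$ specifies a belief $\mu_U$ at every reachable information event.

**Notation** A *deviation* is a finite, possibly empty, set $L$ of pairs $(j,z_j)$, where the $j$'s are distinct agents of players and $z_j$ is a strategy of $j$. The profile obtained from $x$ by giving these agents these strategies is denoted $x^L$.

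**Definition 1** A deviation $L$ is *minimally sufficient* for an information event $U$ under $x$ if $x^L$ reaches $U$ but $x^{L'}$ does not reach it for any $L'\subsetneq L$. In this case, the belief $\mathbb P_{x^L}(\cdot\mid U)$ is *strongly consistent* with $x$.

Every reachable information event has a minimally sufficient deviation. Indeed, its nodes fall into countably many classes according to the finite set of agents who moved earlier. A profile that reaches the event reaches one of the classes, and for this only the strategies of the corresponding agents matter.

If $L$ is minimally sufficient for $U$, then $\mathbb P_{x^L}$-almost every node in $U$ is preceded by moves of all the agents in $L$. This is because removing agent $j$ from $L$ does not affect the measure of the nodes that $j$ does not precede. Play from $U$ onward therefore follows $x$, which is the structural consistency property of Kreps and Ramey (1987).

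Milchtaich (2026) considers a single information set $I$ and a set $\mathcal A$ of players' moves at distinct information sets. The profile $x^{\mathcal A}$ gives these moves probability 1 and otherwise agrees with $x$. Call $\mathbb P_{x^{\mathcal A}}(\cdot\mid I)$ an *elementary* belief if $\mathcal A$ is minimal among the sets for which $x^{\mathcal A}$ reaches $I$. Call $x$ *discrete* if at every information set, including those of chance, it is concentrated on countably many actions. The set of available actions may still be a continuum.

**Proposition 1** If $x$ is discrete, then every elementary belief is strongly consistent, and every strongly consistent belief at an event $U$ is a mixture of elementary beliefs at information sets in $U$.

*Proof.* Let $\mathcal A(h)$ be the set of moves preceding $h$ that $x$ assigns probability zero. Under a discrete profile, countably many nodes carry all the probability. If $\mathcal A$ is minimal for $I$ and $h\in I$ has positive probability under $x^{\mathcal A}$, then $\mathcal A(h)\subseteq\mathcal A$ and $x^{\mathcal A(h)}$ reaches $h$. Hence $\mathcal A=\mathcal A(h)$. Thus $\mathcal A$ consists of finitely many moves of distinct agents, and it defines a minimally sufficient deviation.

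Conversely, let $L$ be minimally sufficient for $U$, and represent its strategies as mixtures of pure ones. For almost every draw, no proper subset of the resulting pure deviation reaches $U$. The pure deviation is then either minimally sufficient or contributes nothing to $\mathbb P_{x^L}(U)$. It is therefore enough to consider a pure $L$.

Take a node $h\in U$ of positive probability under $x^L$, let $I$ be its information set, and put $\mathcal A=\mathcal A(h)$. All moves in $\mathcal A$ are prescribed by $L$. Suppose that $h'\in I$ has positive probability under $x^{\mathcal B}$, where $\mathcal B\subseteq\mathcal A$. Then $\mathcal A(h')\subseteq\mathcal B$, and $h'$ has positive probability under $x^{L'}$, where $L'\subseteq L$ retains the agents who make the moves in $\mathcal A(h')$. Minimality gives $L'=L$, and so $\mathcal A(h')=\mathcal B=\mathcal A$. It follows that $\mathcal A$ is minimal for $I$ and that its elementary belief is $\mathbb P_{x^L}$ conditioned on $\{h'\in I:\mathcal A(h')=\mathcal A\}$. Countably many such sets partition $U$ up to a null set. ∎

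### 2.1 Full Consistency

With a continuum of actions, no strategy is completely mixed. What can be kept of the Kreps–Wilson definition is that the perturbed strategies all have the same null sets. A *tremble sequence* for $x$ is a sequence of profiles $(y^n)$ such that, at each information set $s$, the distributions $y^n(\cdot\mid s)$ are mutually absolutely continuous, dominate $x(\cdot\mid s)$, and converge to it in total variation. The convergence need not be uniform in $s$. By (1), all the profiles in the sequence reach the same events.

**Definition 2** A tremble sequence is *regular* if $\mathbb P_{y^n}(\cdot\mid V)$ converges in total variation for every information event and every action event $V$ that it reaches. A belief system $\mu$ is *fully consistent* with $x$ if, for every finite family of reachable information events, there is a regular tremble sequence that reaches each event $U$ in the family and satisfies $\mathbb P_{y^n}(\cdot\mid U)\to\mu_U$ in total variation.

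Suppose that a player has perfect recall and is sure to move again. Each action event of his current move is then an information event at his next one, and the requirement on action events adds nothing. In a multi-stage game where every player moves at every date, this covers all moves before the last date.

In a finite game whose chance outcomes have positive probability, Definition 2 yields exactly the Kreps–Wilson belief systems on the single information sets. In one direction, every completely mixed sequence converging to $x$ has a regular subsequence, by compactness. In the other, a sequence that reaches all information sets can be made completely mixed by adding trembles too small to affect the limit.

Fix a reachable information event, and let $\mathfrak B^{\mathrm S}$ be the set of strongly consistent beliefs there and $\mathfrak B^{\mathrm F}$ the set of beliefs specified by fully consistent systems. The next two lemmas show that

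$$\mathfrak B^{\mathrm S}\subseteq\mathfrak B^{\mathrm F}\subseteq\operatorname{conv}_\sigma\mathfrak B^{\mathrm S}, \tag{2}$$

where $\operatorname{conv}_\sigma$ denotes the set of countable convex combinations. This extends Lemma 1 of Milchtaich (2026).

For the first inclusion, well-order the set of all pairs $(j,z_j)$. Say that a deviation $L$ precedes another deviation $L'$ if the largest element of their symmetric difference belongs to $L'$. This is the usual well-ordering of the finite subsets of a well-ordered set. The corresponding *lexicographic* belief system is given by $\mu_U=\mathbb P_{x^L}(\cdot\mid U)$, where $L$ is the first deviation for which $x^L$ reaches $U$.[1]

[1] Conditioning on the first measure in a well-ordered family that gives an event positive probability is a known construction; see Armstrong (1989). So is the use of powers of $\epsilon$ to represent orders of plausibility; see Kreps and Wilson (1982) and Streufert (2012).

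**Lemma 1** For every strategy profile $x$:

(i) The beliefs specified by lexicographic systems are precisely the strongly consistent ones.

(ii) Every lexicographic system is fully consistent with $x$. The tremble sequences can be chosen to dominate any prescribed profile $w$ at every information set.

*Proof.* A deviation is preceded by its proper subsets, so the first one that reaches $U$ is minimally sufficient. Conversely, given a minimally sufficient $L$, choose a well-ordering that starts with its elements. Then $L$ is preceded only by its proper subsets. This proves (i).

For (ii), fix a finite family of events, and let $d_1<\dots<d_p$ be the elements of the first deviations that reach them. Continue the list, as $d_{p+1},d_{p+2},\dots$, with the pairs $(j,w_j)$ for all the players' agents. For $0<\epsilon\le1/2$, define $y^\epsilon$ as follows. For each $d_l=(j,z)$, agent $j$ uses $z$ with probability $\epsilon^{2^l}$, and each agent follows $x$ with the remaining probability. As $\sum_l\epsilon^{2^l}\le\epsilon$, any sequence of $\epsilon$'s tending to zero gives a tremble sequence that dominates $w$.

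Let the agents draw their strategies in advance. Almost surely, only finitely many indices are drawn. Therefore

$$\mathbb P_{y^\epsilon}=\sum_M p_\epsilon(M)\,\mathbb P_{x^M},\qquad (1-\epsilon)\epsilon^{N(M)}\le p_\epsilon(M)\le\epsilon^{N(M)},$$

where $M$ ranges over the finite sets of indices with distinct agents, identified with deviations, and $N(M)=\sum_{l\in M}2^l$. The integers $N(M)$ are distinct.

For any event $V$ reached by $y^\epsilon$, let $M_0$ minimize $N$ among the sets that reach $V$. The sets with a larger $N$ have total probability at most $2\epsilon^{N(M_0)+1}$, and so $\mathbb P_{y^\epsilon}(\cdot\mid V)\to\mathbb P_{x^{M_0}}(\cdot\mid V)$ in total variation. The sequence is thus regular. Finally, $N$ orders the subsets of $\{1,\dots,p\}$ lexicographically and places them before all other sets. For $V$ in the given family, the limit is therefore $\mu_V$. ∎

**Lemma 2** If a regular tremble sequence for $x$ reaches an information event $U$, then the limit $\nu$ of $\mathbb P_{y^n}(\cdot\mid U)$ is a countable convex combination of mutually singular beliefs that are strongly consistent with $x$.

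*Proof.* Put $w=y^1$. Let $f_n>0$ and $\xi\ge0$ be finite Borel densities of $y^n$ and $x$ with respect to $w$, equal to 1 at chance moves. Call a move $r$ *precluded* if $\xi(r)=0$. Let $\pi$ be the measure that assigns to a set of moves of any one agent the probability under $w$ that one of them is made. The nodes preceded by a move in a $\pi$-null set form a $\mathbb P_w$-null set. By dominated convergence, $f_n\to\xi$ in $L^1(\pi)$ on the moves of each agent.

*Step 1: Sorting the precluded moves.* The first claim is that every Borel set $T$ of moves of a player's agent, with $\pi(T)>0$, has a subset of positive measure on which $f_n/c_n$ converges in measure to a positive finite function, for suitable constants $c_n>0$.

Let $F_n(s)$ be the density of the distribution of the agent's information set under $y^n$ with respect to that under $w$. The corresponding density for the agent's move is $F_n(s)f_n(s,a)$. Let $B$ consist of the information sets at which $w$ selects a move in $T$ with positive probability. This information event is reached, with probability $b_n$, say, under $y^n$. By regularity, $F_n/b_n$ converges in $L^1$ on $B$ to a function $F$ with integral 1. Hence

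$$T'=\{(s,a)\in T: s\in B,\ F(s)>0\}$$

has positive measure. Let $b_n'$ be the probability of the action event $T'$ under $y^n$. By regularity again, $F_nf_n/b_n'$ converges in $L^1$ on $T'$ to a function $G$ with integral 1. On the subset where $G>0$, the quotient $f_nb_n/b_n'$ converges in measure to $G/F$. This proves the claim.

For each agent, take a maximal disjoint family of positive-measure Borel sets of precluded moves with the property in the claim. The family is countable, and by the claim it covers almost all the agent's precluded moves. Split each of its sets into the parts where the limit function lies in $(k-1,k]$, for $k=1,2,\dots$, multiply the constants on each part by $k$, and discard the null parts. The result is a countable collection of disjoint *cells* $T$, constants $c_n(T)>0$ and a Borel function $\phi$ such that

$$f_n/c_n(T)\to\phi\in(0,1]\quad\text{in measure on each cell }T. \tag{3}$$

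*Step 2: Identifying the limit.* Let $m=d\nu/d\mathbb P_w$. Pass to a subsequence along which (3), the convergence $f_n\to\xi$ and the convergence

$$\frac{\prod_{r\prec h}f_n(r)}{\mathbb P_{y^n}(U)}\to m(h)<\infty,\qquad h\in U \tag{4}$$

all hold almost everywhere. Since $\xi=0$ on the cells, $c_n(T)\to0$ for each of them.

For a finite set of cells $\tau$, let $U_\tau$ consist of the nodes in $U$ that are preceded by one move from each cell in $\tau$ and by no other precluded move. These countably many sets partition $U$ up to a $\mathbb P_w$-null set. Define

$$\kappa_n(\tau)=\frac{\prod_{T\in\tau}c_n(T)}{\mathbb P_{y^n}(U)},\qquad \psi(h)=\prod_{\substack{r\prec h\\ \xi(r)=0}}\phi(r)\prod_{\substack{r\prec h\\ \xi(r)>0}}\xi(r).$$

For almost every $h\in U_\tau$, the quotient in (4) is $\kappa_n(\tau)(\psi(h)+o(1))$, with $0<\psi(h)<\infty$. Thus, if $\mathbb P_w(U_\tau)>0$, then $\kappa_n(\tau)$ has a finite limit $\kappa(\tau)$, and $m=\kappa(\tau)\psi$ almost everywhere on $U_\tau$.

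Fix $\tau$ with $\nu(U_\tau)>0$, so that $\kappa(\tau)>0$. For $\tau'\subsetneq\tau$, the fact that $c_n(T)\to0$ gives $\kappa_n(\tau')\to\infty$. Therefore

$$\mathbb P_w(U_{\tau'})=0,\qquad\tau'\subsetneq\tau. \tag{5}$$

*Step 3: Constructing the deviation.* The cells in $\tau$ belong to distinct agents, as $U_\tau\neq\emptyset$. Give the agent of each $T\in\tau$ the strategy

$$z(da\mid s)=\phi(s,a)\mathbf 1_T(s,a)\,w(da\mid s)+(1-q(s))\,x(da\mid s), \tag{6}$$

where $q(s)\le1$ is the total mass of the first term. The density of $z$ with respect to $w$ is $\phi$ on $T$ and zero at all other precluded moves. Let $L$ be the resulting deviation.

Consider $L'\subseteq L$ and the corresponding $\tau'\subseteq\tau$. By (1), the restriction of $\mathbb P_{x^{L'}}$ to $U$ is absolutely continuous with respect to $\mathbb P_w$ and is concentrated on the sets $U_{\tau''}$ with $\tau''\subseteq\tau'$. By (5), it vanishes if $L'\ne L$. For $L'=L$, it is concentrated on $U_\tau$, where its density is $\psi$. Hence $L$ is minimally sufficient for $U$ and $\mathbb P_{x^L}(\cdot\mid U)=\nu(\cdot\mid U_\tau)$. The required representation is

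$$\nu=\sum_{\tau:\,\nu(U_\tau)>0}\nu(U_\tau)\,\nu(\cdot\mid U_\tau).\qquad ∎$$

Step 2 is the counterpart of the comparison of tremble probabilities in Milchtaich's proof. Step 1 is what makes such a comparison possible in an infinite game.

## 3 Agnostic Sequential Equilibrium

Let $u_i(y;h)$ be player $i$'s expected payoff when play starts at node $h$ and follows $y$. Write $x\mid x_i'$ for the profile in which $i$ switches to the strategy $x_i'$. The *gain* from the switch is the bounded Borel function

$$g(h)=u_i(x\mid x_i';h)-u_i(x;h).$$

The profile $x$ is *rational* under a belief $\nu$ at an information event of player $i$ if

$$\int g\,d\nu\le0 \tag{7}$$

for every $x_i'$. A pair $(\mu,x)$ is a *sequential equilibrium* if $\mu$ is fully consistent with $x$ and $x$ is rational under each of the beliefs $\mu_U$.

**Definition 3** A strategy profile is an *agnostic sequential equilibrium* if it is rational under every belief that is strongly consistent with it.

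The original definition considers only a change in the player's current action. As in finite games (Hendon et al. 1996; Milchtaich 2026, Theorem 1), this makes no difference under the usual assumptions. Payoffs are *continuous at infinity* if, for each player, the supremum of the payoff differences between plays that share their first $t$ actions tends to zero as $t\to\infty$.

**Theorem 1** In a game with perfect recall and payoffs that are continuous at infinity, $x$ is an ASE if and only if (7) holds for every strongly consistent belief $\nu$ at every information event $U$ and every $x_i'$ that changes only the strategy of the agent moving at $U$.

*Proof.* Only sufficiency needs proof. Let $U$ belong to the $k$th agent of player $i$, let $\nu=\mathbb P_{x^L}(\cdot\mid U)$ with $L$ minimally sufficient, and let $x_i'$ be arbitrary. The agents in $L$ move before $U$, so they do not include $i$'s $k$th or later agents.

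For $l\ge k$, let $g_l$ be the gain from switching only the $l$th agent to $x_i'$. Let $Q_l$ be the subprobability distribution of the node at which that agent moves, when play starts from $\nu$, agents $k,\dots,l-1$ of player $i$ follow $x_i'$, and all others follow $x$. The expected gain from switching agents $k,\dots,t$ telescopes to $\sum_{l=k}^t\int g_l\,dQ_l$. By continuity at infinity, it tends to $\int g\,d\nu$. It thus suffices to show that each term is nonpositive.

Choose a Borel set of moves $Z$, null under $x_i$ at every information set, outside of which $x_i'$ has a Borel density $\rho$ with respect to $x_i$. For $E\subseteq\{k,\dots,l-1\}$, let $V_E$ consist of the nodes of the $l$th agent that are in or after $U$ and for which, among $i$'s moves numbered $k,\dots,l-1$, exactly those numbered in $E$ lie in $Z$. By perfect recall, $V_E$ is an information event. Let $L_E$ be obtained from $L$ by adding the agents in $E$, with their strategies in $x_i'$.

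This deviation is minimally sufficient for every information event $V\subseteq V_E$ that it reaches. For if an agent in $E$ is omitted, its move almost surely avoids $Z$, and if an agent in $L$ is omitted, $U$ is not reached. By assumption, therefore,

$$\int_V g_l\,d\mathbb P_{x^{L_E}}\le0\quad\text{for every information event }V\subseteq V_E. \tag{8}$$

On $V_E$, the density of $Q_l$ with respect to $\mathbb P_{x^{L_E}}$ is the product of $\rho$ over $i$'s moves numbered in $\{k,\dots,l-1\}\setminus E$, divided by $\mathbb P_{x^L}(U)$. By perfect recall, it is a function of the current information set. Applying (8) to its upper level sets and integrating over the level gives $\int_{V_E}g_l\,dQ_l\le0$. Summation over $E$ completes the proof. ∎

Under the assumptions of Theorem 1, Proposition 1 shows that a discrete profile is an ASE exactly when

$$u_i(x^{\mathcal A})\ge u_i(x^{\mathcal A\cup\{(s,a)\}}) \tag{9}$$

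for every move $(s,a)$ of every player $i$ and every minimal set of moves $\mathcal A$ that reaches $s$. This is Definition 2 of Milchtaich (2026). In Example 1, where chance is not discrete, the strongly consistent beliefs are those with a bounded density on the types. Definition 3 thus requires player 2's action to be optimal against almost every type, and $r$ is rejected.

### 3.1 ASE and Sequential Equilibrium

The main result needs neither of the assumptions in Theorem 1.

**Theorem 2** For a strategy profile $x$ in any game, the following conditions are equivalent:

(i) $x$ is an agnostic sequential equilibrium.

(ii) $(\mu,x)$ is a sequential equilibrium for *every* belief system $\mu$ that is fully consistent with $x$.

(iii) $(\mu,x)$ is a sequential equilibrium for every lexicographic belief system $\mu$.

*Proof.* By Lemma 2, each belief in a fully consistent system is a countable convex combination of strongly consistent ones. Since $g$ is bounded, (7) is preserved by such combinations, and so (i) implies (ii). Part (ii) of Lemma 1 shows that (ii) implies (iii). Part (i) of that lemma shows that (iii) implies (i). ∎

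Condition (ii) is never vacuous, as lexicographic systems exist for every profile. Condition (iii) shows that it is enough to test systems that are both fully consistent and strongly consistent at all events. By Lemma 1, the theorem is also unaffected by requiring the trembles to dominate a given profile, for example, one with full support.[2]

[2] Chance does not tremble here, and so the difficulties with zero-probability signals discussed by Myerson and Reny (2020) and Milchtaich (2026, Section 4) are not removed. To let chance both tremble and deviate, apply the theorem with chance as a player whose payoff is constant.

## 4 Beyond Regular Trembles

Sequential rationality involves only the beliefs at information events. One may therefore expect that action events can be left out of Definition 2. The next example shows that Theorem 2 would then be false.

**Example 2** Players 1, 2 and 3 each choose $Q$ or $P$, without observing one another's choices. Chance draws two infinite binary sequences, $\theta$ and $\theta'$. Player 2 sees only $\theta$, player 3 sees only $\theta'$, and player 1 sees neither. With probability $1/2$, the sequences are identical and consist of fair coin tosses. With probability $2^{-k-1}$, for $k=1,2,\dots$, they satisfy $\theta_k=0$ and $\theta_k'=1$, and their other digits are common fair coin tosses.

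Player 4 has a single information set $U$. It is reached if players 2 and 3 both choose $P$ and, in addition, either $\theta\neq\theta'$ or player 1 chooses $P$. Player 4 has to guess player 1's action, and gets 1 if he is right and 0 otherwise. The other payoffs are constant. In the profile $x$, the first three players always choose $Q$ and player 4 guesses $Q$.

This profile is an ASE. Suppose that player 1 takes part in a deviation that is minimally sufficient for $U$. Players 2 and 3 alone then do not reach $U$, so the deviation reaches it only with $\theta=\theta'$. The set $B$ of sequences at which both of them choose $P$ with positive probability therefore has positive coin-tossing measure. Let $B^k$ be the image of $B$ under reversal of the $k$th digit. Approximating $B$ by sets that depend on finitely many digits shows that the measure of $B\,\triangle\,B^k$ tends to zero. For large $k$, the set $B\cap B^k$ thus has positive measure, and it is invariant under the reversal. So, with positive probability, $\theta$ and $\theta'$ differ and both lie in $B$. This means that players 2 and 3 alone do reach $U$, a contradiction. Every strongly consistent belief at $U$ is consequently certain that player 1 chose $Q$.

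Now let $N_n$ count the ones among the first $n$ digits of a sequence, $n\ge2$. Let players 1 and 4 tremble with probability $1/n$, and players 2 and 3 with probabilities

$$2^{-n(n+1-N_n(\theta))}\quad\text{and}\quad 2^{-n(1+N_n(\theta'))},$$

respectively. These profiles are completely mixed and converge to $x$ uniformly. Every reachable information event of the first three players is reached by $x$, so the beliefs there converge in total variation.

Put $c_n=2^{-n(n+2)}$. The product of the two displayed probabilities is $2^{-n}c_n$ if the sequences differ in one of their first $n$ digits, and it is $c_n$ otherwise. Hence $U$ is reached with $\theta=\theta'$ with probability $c_n/(2n)$, and with $\theta\ne\theta'$ with probability at most $2^{-n}c_n$. The beliefs at $U$ therefore also converge in total variation, to the belief that player 1 chose $P$ and that $\theta=\theta'$ is a sequence of fair tosses. Under this belief, player 4's guess is certainly wrong.

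### 4.1 Absolutely Continuous Information

In Example 2, the joint distribution of the two signals is singular with respect to the product of its marginals. This feature is essential. Adapting a condition of Milgrom and Weber (1985), say that a game has *absolutely continuous information* if it has perfect recall and the following holds for every profile and every finite set of agents of different players: the joint distribution of their moves, on the event that all of them move, is absolutely continuous with respect to a product of finite measures.

The games of Greinecker et al. (2026) have this property. Their signals have densities with respect to fixed measures. The distribution of play up to any date is therefore absolutely continuous with respect to one in which the signals are drawn independently from these measures, and under that distribution the players' private histories are independent.

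**Theorem 3** In a game with absolutely continuous information, the conclusion of Lemma 2 holds for every tremble sequence that reaches $U$ and for which $\mathbb P_{y^n}(\cdot\mid U)$ converges in total variation. Hence, in such a game, Theorem 2 remains true if regularity is not required for full consistency.

*Proof.* Define $\nu$, $w$, $f_n$, $\xi$, $m$ and the precluded moves as in Lemma 2 and its proof. Pass to a subsequence along which $f_n\to\xi$ and (4) hold almost everywhere. None of this uses regularity.

For a precluded move $r$, let $\Phi_n(r)$ be the product of $f_n$ over $r$ and the same player's earlier precluded moves. By perfect recall, this is a Borel function of $r$. Call two precluded moves $r,r'$ of one agent *equivalent* if $\Phi_n(r)/\Phi_n(r')$ has a positive finite limit. The equivalence classes are Borel sets. For a node $h$, let $J(h)$ be the set of players who made a precluded move before $h$, and $r_i(h)$ the last such move of player $i$. For $\mathbb P_w$-almost every $h\in U$,

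$$m(h)=\lim_n\frac{\prod_{i\in J(h)}\Phi_n(r_i(h))}{\mathbb P_{y^n}(U)}\prod_{\substack{r\prec h\\ \xi(r)>0}}\xi(r)<\infty. \tag{10}$$

Fix the set $J=J(h)$ and the agents $(j_i)_{i\in J}$ who make the moves $r_i(h)$. There are countably many possibilities. Let $\bigotimes_i\lambda_i$ be a product of finite measures that dominates the joint distribution of these agents' moves under $w$. Let $W$ be the Borel set of tuples $(r_i)$ of their precluded moves for which $\prod_i\Phi_n(r_i)/\mathbb P_{y^n}(U)$ has a positive finite limit. By (10), $\nu$-almost every node of the kind considered has its tuple in $W$.

The section of $W$ through any of its points in direction $i$ is the equivalence class of $r_i$. By Fubini's theorem, at almost every point of $W$ all these sections have positive measure. But only countably many classes have positive $\lambda_i$-measure. It follows that countably many classes contain all the moves $r_i(h)$ for $\nu$-almost every $h$.

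Choose a representative $r^0$ in each of these classes. Split the class according to the interval $(k-1,k]$ that contains $\lim_n\Phi_n(r)/\Phi_n(r^0)$, and according to the set of agents who made the player's earlier precluded moves. On each part $T$, this set of agents is a fixed set $D(T)$, and with $c_n(T)=k\Phi_n(r^0)$,

$$\Phi_n/c_n(T)\to\phi\in(0,1].$$

For a tuple $\tau=(T_i)_{i\in J}$ of such parts, let $U_\tau$ consist of the nodes $h\in U$ with $J(h)=J$ and $r_i(h)\in T_i$ for all $i\in J$. These countably many disjoint sets carry $\nu$.

Fix $\tau$ with $\nu(U_\tau)>0$. Then each $c_n(T_i)$ tends to zero, and $\prod_ic_n(T_i)/\mathbb P_{y^n}(U)$ has a positive finite limit $\kappa$. Define a deviation $L$ as follows. For each $i\in J$, the agent of $T_i$ uses strategy (6) with $T=T_i$. Each agent in $D(T_i)$ uses (6) with $\phi=1$ and with $T$ the set of its precluded moves at which $\Phi_n/c_n(T_i)\to\infty$. At almost every node in $U_\tau$, the moves of the agents in $D(T_i)$ lie in these sets, because $f_n\to0$ at the player's later precluded moves. By (1) and (10), the density of $\mathbb P_{x^L}$ with respect to $\mathbb P_w$ on $U_\tau$ is therefore $m/\kappa$.

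Let $L'\subseteq L$. At $\mathbb P_{x^{L'}}$-almost every $h\in U$, (10) holds and $J(h)\subseteq J$. Moreover, for each $i\in J$, either $r_i(h)\in T_i$ or $\Phi_n(r_i(h))/c_n(T_i)\to\infty$, where the numerator is read as 1 if $i\notin J(h)$. If the second alternative held for some $i$, the limit in (10) would be infinite. Thus the restriction of $\mathbb P_{x^{L'}}$ to $U$ is concentrated on $U_\tau$. Since reaching $U_\tau$ takes a precluded move by every agent in $L$, the restriction vanishes unless $L'=L$. Hence $L$ is minimally sufficient and $\mathbb P_{x^L}(\cdot\mid U)=\nu(\cdot\mid U_\tau)$.

This proves the first assertion. The second follows as in the proof of Theorem 2. ∎

**Corollary 1** Consider a game with a countable tree, perfect recall, chance outcomes of positive probability, and payoffs that are continuous at infinity. A profile $x$ satisfies (9) if and only if it is rational at every information set under every system of probability distributions on the information sets that is the pointwise limit of the Bayesian beliefs of completely mixed profiles converging pointwise to $x$.

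*Proof.* All profiles are discrete, so (9) characterizes ASE. Information is absolutely continuous, and on a countable set pointwise convergence to a probability distribution is convergence in total variation. Necessity therefore follows from Theorem 3. For sufficiency, apply Lemma 1 with a completely mixed $w$. Every elementary belief is then the limit along a regular sequence of completely mixed profiles, and along that sequence the beliefs converge at all information sets. ∎

### 4.2 Finitely Additive Beliefs

Convergence in total variation is automatic, along a subsequence, only in finite games. Trembles whose beliefs do not converge in this sense may upset an ASE.

**Example 3** Player 1 chooses $Out$ or a number $a\in[0,1]$, and player 2 simultaneously chooses $Q$ or $P$. Chance then leads to player 3's information set with probability $a^2$ after $(a,Q)$, with probability $a$ after $(a,P)$, and never after $Out$. Player 3 is paid for guessing player 2's action, and the other payoffs are constant.

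The profile in which the choices are $Out$ and $Q$ and the guess is $Q$ is an ASE, because a deviation that reaches player 3 still does so without player 2. Suppose, however, that player 1 chooses $a=\delta^2$ with probability $\delta$ and player 2 chooses $P$ with probability $\delta$. Player 3 then assigns to $P$ the probability $1/(1+\delta-\delta^2)$, which tends to 1 as $\delta\to0$. His beliefs converge weakly, but not in total variation.

Here player 2's deviation is never necessary for reaching player 3, but for small $a$ it is nearly so. This is the only thing that can go wrong. Call a deviation $L$ *$\eta$-minimal* for $U$ if $x^L$ reaches $U$ and

$$\mathbb P_{x^{L'}}(U)\le\eta\,\mathbb P_{x^L}(U),\qquad L'\subsetneq L.$$

Minimal sufficiency is the case $\eta=0$. A *$\delta$-tremble* is a profile of the form $(1-\delta)x+\delta z$, where $z$ is a profile and the combination is taken at each information set. A *generalized belief* at $U$ is a finitely additive probability that is the setwise limit of $\mathbb P_y(\cdot\mid U)$ along a net of $\delta$-trembles $y$ that reach $U$, with $\delta\to0$.

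**Theorem 4** Suppose that the players have finitely many agents in total. For every reachable information event $U$ and bounded Borel function $g$ on $U$,

$$\max_\nu\int g\,d\nu=\lim_{\eta\downarrow0}\ \sup_L\int g\,d\mathbb P_{x^L}(\cdot\mid U), \tag{11}$$

where $\nu$ ranges over the generalized beliefs and $L$ over the $\eta$-minimal deviations. Thus $x$ is rational under all generalized beliefs if and only if the right-hand side is nonpositive for every such event and every gain function of the player moving there.

*Proof.* Assume that $|g|\le1$, and let $k$ be the number of the players' agents. Denote the supremum in (11) by $\alpha(\eta)$, and the supremum of $\int g\,d\mathbb P_y(\cdot\mid U)$ over the $\delta$-trembles that reach $U$ by $\beta(\delta)$. Both functions are nondecreasing. The finitely additive probabilities form a compact set under setwise convergence, and integration of $g$ is continuous on it. The maximum in (11) therefore exists and equals $\lim_{\delta\downarrow0}\beta(\delta)$.

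Let $\delta\le1/2$ and $t=\delta/(1-\delta)$. For $y=(1-\delta)x+\delta z$, the belief $\mathbb P_y(\cdot\mid U)$ is a convex combination of the beliefs $\mathbb P_{x^L}(\cdot\mid U)$, where $L$ ranges over the deviations made up of strategies in $z$ that reach $U$. There are at most $2^k$ terms, with weights proportional to $t^{|L|}\mathbb P_{x^L}(U)$. If $L$ is not $\eta$-minimal, comparison with the offending subset shows that its weight is at most $t/\eta$. Hence

$$\beta(\delta)\le\alpha(\eta)+2^{k+1}t/\eta.$$

Conversely, given an $\eta$-minimal $L$, consider the $\delta$-tremble in which only the agents in $L$ tremble, to their strategies in $L$. The resulting belief is a similar combination over the subsets of $L$, and each proper subset has weight at most $\eta/t^k$. Hence

$$\alpha(\eta)\le\beta(\delta)+2^{k+1}\eta/t^k.$$

Letting $\delta\to0$ and then $\eta\to0$ in the first inequality, and taking the limits in the opposite order in the second, gives (11). ∎
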